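\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[top=30mm,bottom=25mm,left=22mm,right=22mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\let\le\leqslant
\let\ge\geqslant
\def\St{\operatorname{St}}
\def\supp{\operatorname{supp}}
\def\minTL{\mathcal L}
\def\cA{\mathcal A}

\begin{document}

\title[Optimal acylindricity constants for RAAGs]
{Optimal acylindricity constants for right-angled Artin groups acting on extension graphs}
\author{Claude}
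\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee and Lee showed that a right-angled Artin group acts $(R,N)$-acylindrically on its extension graph, where $R$ and $N$ are linear in $r$ with slopes depending on the defining graph. We show that one can take $R=r+3$, with $N$ still linear in $r$. No smaller $R$ works for any graph when $r$ is even. We also determine the least possible $N$ for every graph and every $r$, and prove that it is attained for $R=r+200$, but in general not for $R=r+3$. The $r$-quasi-stabilizer of two vertices lies in a cyclic group as soon as their distance is at least $2r+3$, and this threshold is sharp. Finally, we obtain the sharp lower bound for the minimal asymptotic translation length in terms of the number of generators.

\medskip\noindent
{\em Keywords\/}: Right-angled Artin groups, extension graphs, acylindrical actions, translation lengths.\\
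{\em 2020 Mathematics Subject Classification\/}: Primary 20F36; Secondary 20F65
\end{abstract}

\maketitle

\section{Introduction}

In this paper $\Gamma$ is a finite simplicial graph with $V=|V(\Gamma)|\ge4$ vertices such that $\Gamma$ and its complement $\bar\Gamma$ are connected. The \emph{right-angled Artin group} $A(\Gamma)$ has generating set $V(\Gamma)$ and one commutation relation for each edge. The vertices of the \emph{extension graph} $\Gamma^e$ are the conjugates of the generators, and two of them are adjacent when they are distinct and commute. Our assumptions on $\Gamma$ say exactly that $\Gamma^e$ is connected and unbounded~\cite{KK13}. The group acts on $\Gamma^e$ by conjugation, preserving the graph metric $d$. For a vertex $z$ of $\Gamma^e$ we write $gz$ or $g\cdot z$ for the vertex $gzg^{-1}$.

\begin{definition}[acylindricity constants]
For an integer $r\ge0$, the \emph{$r$-quasi-stabilizer} of two vertices $x,y$ of $\Gamma^e$ is
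\[
\xi(x,y;r)=\{g\in A(\Gamma): d(x,gx)\le r,\ d(y,gy)\le r\}.
\]
The action is \emph{$(R,N)$-acylindrical} if $|\xi(x,y;r)|\le N(r)$ whenever $d(x,y)\ge R(r)$.
\end{definition}

Kim and Koberda~\cite{KK14} proved that the action is acylindrical, with $N$ exponential in $r$. Their theorem was extended to contact graphs of many cube complexes by Behrstock, Hagen and Sisto~\cite{BHS17}, and to graph products by Valiunas~\cite{Val18}. The best constants known to us are due to Lee and Lee.

\begin{theorem}[{\cite[Theorem A]{LL22}}]\label{thm:LL}
Let $D$ be the diameter of $\Gamma$. For $r\ge1$ one can take
\[
R=D(2V+7)(r+1)+10D,\qquad N=2(V-2)r-1.
\]
If $d(x,y)\ge R$ and $\xi(x,y;r)\ne\{1\}$, then $\xi(x,y;r)\subset\langle g\rangle$ for a loxodromic element $g$, and the orbits $\langle g\rangle x$ and $\langle g\rangle y$ are within Hausdorff distance $D(2r+7)$.
\end{theorem}

To state the optimal constants we need the following quantities.

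\begin{definition}[translation length]
Let $\tau(g)=\lim_k d(z,g^kz)/k$, which does not depend on $z$. The element $g$ is \emph{loxodromic} if $\tau(g)>0$. Let $\minTL$ be the infimum of $\tau$ over the loxodromic elements, and let
\[
\kappa(r)=\max\{k\ge0: d(z,g^kz)\le r\text{ for some loxodromic $g$ and some vertex $z$}\}.
\]
\end{definition}

We will see that $\lfloor (r-2)/\minTL\rfloor\le\kappa(r)\le r/\minTL$. Our main result is the following.

\begin{thmA}[Theorems~\ref{thm:r3}, \ref{thm:cyc} and~\ref{thm:opt}]
Let $x,y$ be vertices of $\Gamma^e$ and let $\xi=\xi(x,y;r)$.
\begin{enumerate}
\item If $d(x,y)\ge r+3$, then $|\xi|\le(5V)^{2V+1}(r+1)$.
\item If $d(x,y)\ge r+5$, then $|\xi|\le4V(r+1)$, and every element of $\xi\setminus\{1\}$ is loxodromic.
\item If $d(x,y)\ge\min\{r+200,\,2r+3\}$, then $|\xi|\le2\kappa(r)+1$.
\item If $d(x,y)\ge2r+3$ and $\xi\ne\{1\}$, then $\xi=\{1,g^{\pm1},\dots,g^{\pm k}\}$ for a loxodromic element $g$ and some $k\le\kappa(r)$. The orbits $\langle g\rangle x$ and $\langle g\rangle y$ are within Hausdorff distance $r+2$.
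\end{enumerate}
\end{thmA}

None of the thresholds depends on $\Gamma$. To make (iii) explicit we bound $\minTL$ from below. Translation lengths on $\Gamma^e$ are rational~\cite{BSS21,Gen22}. Lee and Lee proved that $1/(V-2)\le\minTL\le2$, and that $\minTL\le2/(V-3)$ when $\bar\Gamma$ is a path~\cite{LL22,LL23}. We close the gap between $1/(V-2)$ and $2/(V-3)$.

\begin{thmB}[Theorem~\ref{thm:tl} and Corollary~\ref{cor:kappa}]
Let $\omega$ be the clique number of $\Gamma$. Then
\[
\minTL\ge\max\Bigl\{\frac2{V-3},\,\frac1\omega\Bigr\},
\qquad\text{hence}\qquad
2\kappa(r)+1\le\min\{V-3,\,2\omega\}\,r+1 .
\]
\end{thmB}

Thus all the conclusions of Theorem~\ref{thm:LL} hold with $R=2r+3$ and $N=(V-3)r+1$. The next theorem says in which sense these results are optimal.

\begin{thmC}[Examples~\ref{ex:R}--\ref{ex:both}]\mbox{}
\begin{enumerate}
\item For every $\Gamma$ and every even $r$, some pair at distance $r+2$ has an infinite $r$-quasi-stabilizer.
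\item For every $\Gamma$ and every $r$, there are pairs arbitrarily far apart with $|\xi(x,y;r)|\ge2\kappa(r)+1$.
\item If $\bar\Gamma$ is a path and $r\ge2$ is even, then $2\kappa(r)+1=(V-3)r+1$. If moreover $V\ge8$, some pair at distance $2r+2$ has an $r$-quasi-stabilizer that lies in no cyclic group.
\item For some $\Gamma$, the action is not $(r+3,\,2\kappa(r)+1)$-acylindrical.
\end{enumerate}
\end{thmC}

So for every $\Gamma$ the least $N$ is $2\kappa(r)+1$, and the least $R$ is $r+3$ when $r$ is even. When $r$ is odd, the least $R$ is $r+2$ or $r+3$, and we do not decide which. The two optima cannot always be attained together, but by Theorem~A(iii) they can be up to an absolute additive constant in $R$. We have not optimized the number $200$, nor the dependence on $V$ in Theorem~A(i).

\subsection{Idea for the acylindricity}
The proof in~\cite{LL22} works with star length and quasi-roots. We measure distances directly in $\Gamma^e$ by means of the walls of the Cayley graph, a method that comes from the study of contact and crossing graphs~\cite{Hag14,Val18,Gen22}.

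Represent the pair $(x,y)$ by a word $w$. If $d(x,y)\ge r+3$, then each $g\in\xi$ carries one prefix of $w$ to another. We choose these prefixes canonically, so that they vary monotonically with $g$ (\S\ref{sec:cut}). This embeds $\xi$ in $\mathbb Z^V$, and the quotient of two elements can be read off from their prefixes. Monotone sequences in $\xi$ are short (\S\ref{sec:chain}), which gives (i) and (ii). Part (iv) is a version of the commutator argument for trees, and an analogue of the periodicity theorem of Fine and Wilf~\cite{FW65}. For (iii) we apply (iv) locally, and so break $\xi$ into well separated pieces of cosets of cyclic groups.

The preliminaries are in \S\ref{sec:wall}. Theorems B, A and C are proved in \S\ref{sec:tl}, \S\ref{sec:acyl} and \S\ref{sec:sharp}, respectively.

\subsection{Conventions and notations}
Since $\xi(x,y;r)$ is closed under inversion, it does not matter that we act from the left whereas \cite{KK14,LL22} act from the right.

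For $U\subset V(\Gamma)$, let $A(U)$ be the subgroup generated by $U$. The star $\St(v)$ consists of $v$ and its neighbors in $\Gamma$, and $Z(v)=A(\St(v))$ is the centralizer of $v$. The support $\supp(g)$ is the set of generators in a reduced word for $g$.

Two generators are \emph{dependent} if they are equal or adjacent in $\bar\Gamma$. For sets of generators, the words \emph{connected} and \emph{component} always refer to the induced subgraph of $\bar\Gamma$. A set $\Theta$ \emph{dominates} $\Lambda$ if each element of $\Lambda$ is dependent on an element of $\Theta$. It is \emph{filling} if it is connected and dominates $V(\Gamma)$. A set containing a filling set is filling. As $\Gamma$ has no isolated vertex, a filling set has at least two elements, and therefore lies in no star.

We use three known results.
\begin{itemize}
\item A cyclically reduced element is loxodromic if and only if its support is filling (\cite{KK14}; see \cite[Lemma 6.3 and Remark 6.4]{LL22}).
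\item The centralizer of a loxodromic element is infinite cyclic~\cite{Ser89}. Hence commuting loxodromic elements have the same centralizer.
\item $\minTL\le2$ \cite[Theorem A]{LL23}. This is needed only in Theorem~\ref{thm:opt}.
\end{itemize}

\section{Walls and distances}\label{sec:wall}

The Cayley graph of $A(\Gamma)$, with edges $(a,av)$, is the $1$-skeleton of a CAT(0) cube complex. We call its vertices \emph{points} and its hyperplanes \emph{walls}. All edges dual to a wall carry the same generator, the \emph{label} of the wall. We say that $W$ separates a point $a$ from a wall $W'$ if it separates $a$ from all edges dual to $W'$. The following facts are standard~\cite{Sag95,HW08}.

\begin{itemize}
\item[(W1)] A wall cuts the Cayley graph into two convex halves, and any two points are separated by a wall. Walls with dependent labels do not cross. A word is reduced if and only if its path traverses no wall twice. The walls with label $v$ are the edges of a tree, so it suffices to check this for consecutive occurrences of each generator $v$.
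\item[(W2)] The set $S(w)$ of walls separating $1$ from $w$ corresponds to the letters of any reduced word for $w$. Put $W<W'$ if $W$ separates $1$ from $W'$. Walls of $S(w)$ with dependent labels are comparable, in the order of their letters. The prefixes of $w$ correspond to the down-sets of $S(w)$.
\item[(W3)] Every coset $aA(U)$ is convex. If $\rho$ is the nearest point projection to a convex set $C$, then the walls separating $\rho(a)$ from $\rho(b)$ are those that cross $C$ and separate $a$ from $b$. If $a\in C$ and $a'\in C'$ realize the distance between two convex sets, then every wall separating $a$ from $a'$ separates $C$ from $C'$.
\end{itemize}

\begin{definition}[carrier, touch]
Let $z$ be a vertex of $\Gamma^e$ conjugate to the generator $v$. Its \emph{carrier} is $C(z)=\{a: z=a\cdot v\}$, a left coset of $Z(v)$. A wall $W$ \emph{touches} $z$ if it crosses $C(z)$. Put
\[
d(z,W)=\min\{d(z,z'): W\text{ touches }z'\}.
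\]
If $W$ is dual to $(a,av)$, put $\widehat W=a\cdot v$.
\end{definition}

The wall $W$ touches $\widehat W$, and every vertex that it touches is within distance $1$ of $\widehat W$. Hence $d(z,W)\le d(z,\widehat W)\le d(z,W)+1$.

Adjacent vertices have intersecting carriers. Indeed, if $b\cdot v'$ commutes with the generator $v$ and the word $bv'b^{-1}$ is reduced, then $b\in Z(v)$.

\begin{lemma}\label{lem:wall}
Let $a\in C(z)$ and $a'\in C(z')$, and let $W,W'$ be walls.
\begin{enumerate}
\item $d(z,z')\le d(z,W)+d(z',W)+2$.
\item If $W$ separates $a$ from $a'$, then $d(z,W)+d(z',W)\le d(z,z')$.
\item If $W$ separates $a$ from $W'$, then $d(z,W)\le d(z,W')$ and
$d(\widehat W,\widehat W')\le d(z,W')-d(z,W)+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Two vertices touched by $W$ are within distance $2$.

(ii) The carriers of the vertices of a geodesic from $z$ to $z'$ have connected union, so $W$ crosses one of them.

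(iii) Let $z''$ be touched by $W'$, with $d(z,z'')=d(z,W')$. Then $W$ separates $a$ from a point of $C(z'')$. By (ii) we have $d(z,W)+d(z'',W)\le d(z,W')$. Finally $d(\widehat W,\widehat W')\le d(z'',W)+2$.
\end{proof}

A \emph{walk} is a sequence of vertices of $\Gamma$ in which consecutive terms are equal or adjacent. The next lemma is a form of the relation between distance and star-words found in~\cite{KK14}.

\begin{lemma}\label{lem:walk}
Let $u,v\in V(\Gamma)$. Then $d(u,w\cdot v)\le m$ if and only if $w$ has a reduced word $s_0s_1\cdots s_m$ with $\supp(s_i)\subset\St(v_i)$ for some walk $u=v_0,\dots,v_m=v$. In particular, if $w'$ is obtained by deleting letters from a reduced word for $w$, then $d(u,w'\cdot v)\le d(u,w\cdot v)$.
\end{lemma}

\begin{proof}
Take a path $z_0,\dots,z_m$ from $u$ to $w\cdot v$, with repetitions allowed, and let $z_i$ be conjugate to the generator $v_i$. Choose $b_0=1$, $b_i\in C(z_{i-1})\cap C(z_i)$ and $b_{m+1}=w$. Then $s_i=b_i^{-1}b_{i+1}\in Z(v_i)$. The word $s_0\cdots s_m$ can be reduced by deleting pairs of letters, which keeps its form.

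Conversely, given any such word, reduced or not, the vertices $(s_0\cdots s_{i-1})\cdot v_i$ form a path. The last assertion follows because reduced words for $w$ differ only by commutations.
\end{proof}

\begin{lemma}\label{lem:power}
Let $g\ne1$ and $k\ge1$.
\begin{enumerate}
\item $d(z,g^iz)\le d(z,g^kz)$ for all vertices $z$ and all $0\le i\le k$.
\item $d(z,g^kz)\le k\tau(g)+2$ for some vertex $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that $z$ is a generator. Write $g$ as a reduced word $bcb^{-1}$ with $c$ cyclically reduced. Then $bc^kb^{-1}$ is reduced, and Lemma~\ref{lem:walk} applies.

(ii) We may assume that $g$ is cyclically reduced. Take $W\in S(g)$ and $v\in V(\Gamma)$. The walls $W_j=g^{kj}W$, $0\le j\le m$, form an increasing sequence in $S(g^{km+1})$. Summing Lemma~\ref{lem:wall}(iii) over consecutive pairs gives
\[
m\bigl(d(\widehat W,g^k\widehat W)-2\bigr)\le d(v,W_m)\le d(v,g^{km+1}\cdot v).
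\]
Divide by $m$ and let $m\to\infty$.
\end{proof}

\section{Asymptotic translation length}\label{sec:tl}

\begin{theorem}\label{thm:tl}
The infimum $\minTL$ is attained, and $\minTL\ge\max\{2/(V-3),\,1/\omega\}$.
\end{theorem}

\begin{proof}
Let $g$ be cyclically reduced and loxodromic, with support $\Theta$. In a reduced word for $g$, keep one occurrence of each generator and delete the rest. The resulting word $c$ is loxodromic, and $\tau(c)\le\tau(g)$ by Lemma~\ref{lem:walk}. There are finitely many such words, so $\minTL$ is attained by one of them.

Let $T$ be a spanning tree of the subgraph of $\bar\Gamma$ induced by $\Theta$. For each generator $v$ choose $a(v)\in\Theta\setminus\St(v)$. Let $\Delta$ be the largest distance in $T$ between two of the vertices $a(v)$.

\medskip\noindent\textbf{Claim.}\ \ If $d(v,c^k\cdot v)\le m$, then $2k\le m\Delta$. Hence $\tau(c)\ge2/\Delta$.

\begin{proof}[Proof of Claim]
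As $T$ is a tree, there is $\eta\colon\Theta\to\mathbb Z$ with $\eta(u')=\eta(u)+1$ whenever $u,u'$ are adjacent in $T$ and $u$ precedes $u'$ in $c$. Write $c^k=s_0\cdots s_m$ as in Lemma~\ref{lem:walk}, with $v_0=v_m=v$. For $0\le i\le m+1$ put
\[
\eta_i(u)=\eta(u)+2\cdot(\text{number of occurrences of $u^{\pm1}$ in }s_0\cdots s_{i-1}).
\]
Generators adjacent in $T$ alternate in every reduced word for $c^k$. So $\eta_i$ changes by exactly $1$ along each edge of $T$.

Put $a_i=a(v_i)$. It does not occur in $s_i$, so $\eta_{i+1}(a_i)=\eta_i(a_i)$, and therefore $\eta_{i+1}(a_{i+1})\le\eta_i(a_i)+\Delta$ for $i<m$. Since $a_m=a_0$, we get
\[
\eta(a_0)+2k=\eta_{m+1}(a_m)=\eta_m(a_m)\le\eta(a_0)+m\Delta.\qedhere
\]
\end{proof}

It remains to choose $T$ and $a$. First take any $T$, and attach each vertex outside $\Theta$ as a leaf to get a spanning tree $T^+$ of $\bar\Gamma$. No vertex of $T^+$ is adjacent to all the others, because $\Gamma$ has no isolated vertex. So every $v$ has a neighbor $a(v)$ in $T^+$ that is not a leaf. The non-leaves form a subtree of $T$ with at most $V-2$ vertices. Thus $\Delta\le V-3$.

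Next let $\varrho$ be the radius of the subgraph induced by $\Theta$, and take for $T$ a breadth-first search tree from a center. Then $\Delta\le2\varrho$. By Erd\H os, Saks and S\'os~\cite{ESS86}, a connected graph of radius $\varrho$ contains an induced path with $2\varrho-1$ vertices. Alternate vertices of this path form a clique in $\Gamma$. Thus $\varrho\le\omega$ and $\Delta\le2\omega$.
\end{proof}

Since $d(z,g^kz)\ge k\tau(g)$, Theorem~\ref{thm:tl} and Lemma~\ref{lem:power}(ii) give the following.

\begin{corollary}\label{cor:kappa}
$\lfloor(r-2)/\minTL\rfloor\le\kappa(r)\le r/\minTL\le\min\{(V-3)/2,\ \omega\}\,r$.
\end{corollary}

\section{Cuts}\label{sec:cut}

In \S\S\ref{sec:cut}--\ref{sec:acyl} we fix vertices $x,y$ and put
\[
n=d(x,y)\ge r+3,\qquad \xi=\xi(x,y;r).
\]
After a translation we may assume that $x$ is a generator, so that $1\in C(x)$. Fix $w\in C(y)$ and let $S=S(w)$. For a wall $W$ and $g\in\xi$ put
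\[
F(W)=d(x,W),\qquad G(W)=d(y,W),\qquad F_g(W)=d(x,W)+d(gx,W)=F(W)+F(g^{-1}W).
\]
Note that $F_g(gW)=F_{g^{-1}}(W)$. By Lemma~\ref{lem:wall}, $F+G\ge n-2$ on all walls, $F+G\le n$ on $S$, and $F$ is order-preserving on $S$. The same lemma gives
\begin{align}
W\text{ separates $1$ from $g$}\ &\Longrightarrow\ F_g(W)\le r,\label{eq:P}\\
W\text{ separates $w$ from $gw$}\ &\Longrightarrow\ G(W)+G(g^{-1}W)\le r\ \Longrightarrow\ F_g(W)\ge2n-r-4>r.\label{eq:Q}
\end{align}
So no wall separates both pairs. We can therefore partition $S=\alpha(g)\sqcup\mu(g)\sqcup\beta(g)$, where $\alpha(g)$ consists of the walls of $S$ separating $1$ from $g$, and $\beta(g)$ of those separating $w$ from $gw$. The following are immediate.
\begin{itemize}
\item $\alpha(g)$ is a down-set, $\beta(g)$ is an up-set, and $\mu(g)=S\cap gS=g\mu(g^{-1})$.
\item The walls separating $1$ from $g$ form the set $\alpha(g)\sqcup g\alpha(g^{-1})$.
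\item The walls separating $g$ from $w$ form the set $g\alpha(g^{-1})\sqcup\mu(g)\sqcup\beta(g)$.
\end{itemize}

\begin{definition}[cut]
The \emph{cut} of $g\in\xi$ is $\Pi_g=\{W\in S: F_g(W)\le r\}$.
\end{definition}

By \eqref{eq:P} and \eqref{eq:Q} we have $\alpha(g)\subset\Pi_g\subset\alpha(g)\cup\mu(g)$.

\begin{lemma}\label{lem:cut}
The cut $\Pi_g$ is a down-set. If $\pi_g$ is the corresponding prefix of $w$, then $g\pi_{g^{-1}}=\pi_g$.
\end{lemma}

\begin{proof}
Let $W<W'\in\Pi_g$. If $W\in\alpha(g)$, then $W\in\Pi_g$. Otherwise $W$ separates both $1$ and $g$ from $W'$, and $F_g(W)\le F_g(W')$ by Lemma~\ref{lem:wall}(iii).

The walls separating $g$ from $g\pi_{g^{-1}}$ form the set $g\alpha(g^{-1})\sqcup(\Pi_g\cap\mu(g))$. This is the symmetric difference of $S(g)$ and $\Pi_g$, that is, the set of walls separating $g$ from $\pi_g$.
\end{proof}

The following lemma is the source of all monotonicity below.

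\begin{lemma}\label{lem:level}
Let $g\in\xi$, and let $W,W'\in S$ have dependent labels.
\begin{enumerate}
\item If $W\in\Pi_g$ and $W'\in\Pi_{g^{-1}}$, then $F(W)+F(W')\le r$.
\item If $W\notin\Pi_g$ and $W'\notin\Pi_{g^{-1}}$, then $F(W)+F(W')>r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $U=gW'$. Then $F(W')=d(gx,U)$, and $U$ does not cross $W$. We use Lemma~\ref{lem:wall}(iii) repeatedly.

(i) Here $W$ separates $1$ from $\pi_g$, and $U$ separates $g$ from $\pi_g$. If $W=U$, or if $W$ separates $1$ from $U$, then $F(W)+F(W')\le F_g(U)\le r$. Otherwise $W$ and $\pi_g$ lie on the same side of $U$. So $U$ separates $g$ from $W$, and $F(W)+F(W')\le F_g(W)\le r$.

(ii) Here $W$ separates $\{1,g\}$ from $w$, and $U$ separates $\{1,g\}$ from $gw$. If $W=U$, or if $U$ separates $1$ from $W$, then $F(W)+F(W')\ge F_g(U)>r$. If $W$ separates $g$ from $U$, then $F(W)+F(W')\ge F_g(W)>r$.

In the remaining case, the half of $W$ containing $w$ and the half of $U$ containing $gw$ are disjoint. Then $W$ separates $w$ from $gw$, and $U$ separates $gw$ from $W$. So $G(W)+G(W')\le d(y,W)+d(gy,W)\le r$, and $F(W)+F(W')\ge2n-r-4>r$.
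\end{proof}

Let $d_v(a,b)$ be the number of walls with label $v$ separating $a$ from $b$. For any $g\in A(\Gamma)$ define $\delta(g)\in\mathbb Z^{V(\Gamma)}$ by
\[
\delta_v(g)=d_v(1,w)-d_v(g,w).
\]
Let $|\cdot|_v$ count the walls with label $v$. For $g\in\xi$ we have
$\delta_v(g)=|\alpha(g)|_v-|\alpha(g^{-1})|_v=|\Pi_g|_v-|\Pi_{g^{-1}}|_v$.
For $g,h\in\xi$ put
\[
\Lambda(g,h)=\{v:\delta_v(g)\ne\delta_v(h)\},\qquad
\cA(g,h)=\Pi_h\setminus\Pi_g,\qquad
\cA'(g,h)=\Pi_{g^{-1}}\setminus\Pi_{h^{-1}}.
\]

\begin{proposition}\label{pro:diff}
Let $g,h\in\xi$.
\begin{enumerate}
\item The labels of the walls in $\cA(g,h)\cup\cA'(g,h)$ are exactly the $v$ with $\delta_v(g)<\delta_v(h)$. The sign of $\delta(h)-\delta(g)$ is constant on each component of $\Lambda(g,h)$.
\item Let $u,u'$ be reduced words for $\pi_g^{-1}\pi_h$ and $\pi_{h^{-1}}^{-1}\pi_{g^{-1}}$. Then $hg^{-1}=\pi_g\,uu'\,\pi_g^{-1}$, and $uu'$ is a cyclically reduced word with support $\Lambda(g,h)$.
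\end{enumerate}
In particular, $\delta$ is injective on $\xi$, and $hg^{-1}$ is loxodromic if and only if $\Lambda(g,h)$ is filling.
\end{proposition}

\begin{proof}
(i) The difference $\delta_v(h)-\delta_v(g)$ equals $|\cA(g,h)|_v+|\cA'(g,h)|_v-|\cA(h,g)|_v-|\cA'(h,g)|_v$. So it suffices to show that no label in $\cA(g,h)\cup\cA'(g,h)$ is dependent on a label in $\cA(h,g)\cup\cA'(h,g)$.

A wall of $\cA(g,h)$ and a wall of $\cA(h,g)$ are incomparable, so their labels are not dependent. The same holds for $\cA'$. If $W\in\cA(g,h)$ and $W'\in\cA'(h,g)$ had dependent labels, then Lemma~\ref{lem:level}(i) for $h$ would contradict Lemma~\ref{lem:level}(ii) for $g$. The fourth case is symmetric.

(ii) The formula follows from Lemma~\ref{lem:cut}. The letters of $uu'$ correspond to the walls in the four sets above, so by (i) the generators that occur are those of $\Lambda(g,h)$.

Put $e=hg^{-1}$, $\cA=\cA(g,h)$ and $\cA'=\cA'(g,h)$. Consider the line labelled $\cdots uu'uu'\cdots$ that passes through $g\pi_{h^{-1}}$, $\pi_g$, $\pi_h$ and $h\pi_{g^{-1}}=e\pi_g$. We show that it is a geodesic. Fix $v\in\Lambda(g,h)$. By symmetry we may assume $\delta_v(g)<\delta_v(h)$. The line traverses the walls with label $v$ of the sets
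\[
\dots,\ g\cA',\ \cA,\ h\cA',\ e\cA,\ \dots
\]
in turn, those from each set in the increasing order of $S$. By (W1) it is enough to check that consecutive ones are distinct.

The set $\cA$ is disjoint from $g\cA'$, since $F_g>r$ on the first and $F_g\le r$ on the second. Likewise $F_h$ distinguishes $\cA$ from $h\cA'$. If $W_1\le W_2$ in $\cA$ and $W_2=eW_1$, then
\[
F_h(W_2)=F(W_2)+F(g^{-1}W_1)\ge F_g(W_1)>r,
\]
which is false. The same argument for the pair $(h^{-1},g^{-1})$ shows that $gW_2'\ne hW_1'$ if $W_1'\le W_2'$ in $\cA'$. This covers all cases.
\end{proof}

Let $\Theta$ be a component of $\Lambda(g,h)$. We attach the following objects to $(g,h,\Theta)$:
\begin{itemize}
\item the cyclically reduced word $c\ne1$ formed by the letters of $uu'$ in $\Theta^{\pm1}$;
\item the set $X$ of walls crossing the coset $\pi_gA(\Theta)$;
\item the nearest point projection $\rho$ to this coset.
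\end{itemize}

\begin{lemma}\label{lem:comp}
Let $e=hg^{-1}$.
\begin{enumerate}
\item $eX=X$, and $X$ contains the walls of $\cA(g,h)$ and of $h\cA'(g,h)$ with labels in $\Theta$.
\item For every point $a$, the element $\rho(a)^{-1}\rho(ea)$ is conjugate to $c$. In particular, some wall of $X$ separates $a$ from $ea$.
\item If $\Theta$ is not filling, then there is a vertex $z$ touched by all walls of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $uu'=c\tilde c$, where no generator of $\tilde c$ is dependent on an element of $\Theta$. So the letters of $c$ in the path from $\pi_g$ labelled $uu'$ correspond to walls of $X$. The element $\pi_g\tilde c\pi_g^{-1}$ preserves both halves of every wall of $X$, and $\pi_gc\pi_g^{-1}$ preserves the coset. Hence $eX=X$ and $\rho(ea)=\pi_gc\pi_g^{-1}\rho(a)$. This proves (i) and (ii). For (iii), take a generator $v$ dependent on no element of $\Theta$, and put $z=\pi_g\cdot v$.
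\end{proof}

\begin{proposition}\label{pro:lox}
If $n\ge r+5$, then $hg^{-1}$ is loxodromic for all distinct $g,h\in\xi$.
\end{proposition}

\begin{proof}
Suppose not. Then $\Lambda(g,h)$ has a component $\Theta$ that is not filling. Write $d(\cdot,X)$ for the minimum of $d(\cdot,W)$ over $W\in X$. Since $eX=X$, we have $d(gx,X)=d(hx,X)$ and $d(gy,X)=d(hy,X)$.

Some wall of $X$ separates $g$ from $h$, hence separates $1$ from $g$ or from $h$. So $d(x,X)+d(gx,X)\le r$. Using $gw$ and $hw$, we get $d(y,X)+d(gy,X)\le r$ in the same way. All vertices touched by walls of $X$ are within distance $2$ of $z$. Hence $n\le d(x,X)+d(y,X)+4$ and $n\le d(gx,X)+d(gy,X)+4$. Adding these gives $n\le r+4$, a contradiction.
\end{proof}

\section{Monotone sequences}\label{sec:chain}

In this section we bound the length of sequences in $\xi$ along which $\delta$ increases.

\begin{lemma}\label{lem:block}
Let $c$ be a cyclically reduced word with $J$ disjoint subwords, called blocks. Assume that the support of each block is connected, has at least two elements, and dominates $\supp(c)$. If a conjugate of $c$ is a product of $m$ elements, none of whose supports contains the support of a block, then $J\le mV$.
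\end{lemma}

\begin{proof}
The reduced word $c^p$ has $Jp$ blocks. It is a product of $m'=mp+m_0$ elements as in the hypothesis, where $m_0$ is twice the length of the conjugator. After cancellation we may assume that this product is reduced. Recording the factor in which each letter lies gives an order-preserving map $\varphi\colon S(c^p)\to\{1,\dots,m'\}$. The labels in a fiber of $\varphi$ do not contain the support of a block.

Let $W$ lie in the $j$th block, where $j>V$. Let $\sigma_i$ be the set of labels of $W$ and of the walls below $W$ in blocks $j-1,\dots,j-i$. Then $\sigma_{i+1}$ contains $\sigma_i$, and also every label of block $j-i-1$ that is dependent on an element of $\sigma_i$. For some $i<V$ we have $\sigma_{i+1}=\sigma_i$. The support of block $j-i-1$ then meets $\sigma_i$ by domination, and lies in $\sigma_i$ by connectedness. So one of the blocks $j-1,\dots,j-V$ contains a wall $W'<W$ with $\varphi(W')<\varphi(W)$.

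Iterating from the last block gives $Jp\le m'V$. Let $p\to\infty$.
\end{proof}

\begin{proposition}\label{pro:chain}
Let $g_0,\dots,g_M\in\xi$ and $\Lambda_k=\Lambda(g_{k-1},g_k)$.
\begin{enumerate}
\item If each $\Lambda_k$ is filling and $\delta(g_{k-1})\le\delta(g_k)$ coordinatewise, then $M+1\le4V(r+1)$.
\item If a non-filling set $\Theta$ is a component of every $\Lambda_k$, and $\delta_v(g_{k-1})<\delta_v(g_k)$ for all $k$ and all $v\in\Theta$, then $M+1\le16V$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume $M\ge1$, and put $g=g_0$ and $h=g_M$. In case (i) let $\Theta=\Lambda(g,h)$ and $\Theta_k=\Lambda_k$. In case (ii) let $\Theta_k=\Theta$. In both cases $\Theta$ is a component of $\Lambda(g,h)$. Let $c,X,\rho$ be attached to $(g,h,\Theta)$, and in case (ii) let $z$ be given by Lemma~\ref{lem:comp}(iii).

Consider only walls with labels in $\Theta$. By Proposition~\ref{pro:diff}(i), the cuts $\Pi_{g_k}$ then increase with $k$, and the cuts $\Pi_{g_k^{-1}}$ decrease. So we can write
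\[
c=a_1\cdots a_M\,a_M'\cdots a_1',
\]
where $a_k$ and $a_k'$ are spelled by the walls of $\cA(g_{k-1},g_k)$ and of $\cA'(g_{k-1},g_k)$. We have $\supp(a_k)\cup\supp(a_k')=\Theta_k$. Call $k$ \emph{mixed} if $a_k$ and $a_k'$ are both nonempty, and \emph{pure} otherwise.

\medskip\noindent\textbf{Claim 1.}\ \ There are at most $(2r+1)V$ mixed indices in case (i), and at most $5V$ in case (ii).

\begin{proof}[Proof of Claim 1]
Let $k$ be mixed. Since $\Theta_k$ is connected, there are walls $W_k$ in $a_k$ and $W_k'$ in $a_k'$ with dependent labels. Put $D_k=F(W_k)-F(W_k')$. Suppose that $k<l$ are mixed and that $W_k,W_l$ have the same label. Lemma~\ref{lem:level} for $g_k$ gives
\[
F(W_k)+F(W_l')\le r<F(W_l)+F(W_k'),
\]
so $D_k<D_l$. It remains to count the possible values of $D_k$.

We always have $|D_k|\le r$, because $F\le r$ on every cut. In case (ii), $W_k$ touches $z$ and $W_k'$ touches $h^{-1}z$. So each of $F(W_k)$ and $F(W_k')$ ranges over three consecutive integers, and $D_k$ takes at most five values.
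\end{proof}

\noindent\textbf{Claim 2.}\ \ In case (ii), a conjugate of $c$ is a product of ten elements whose supports are proper subsets of $\Theta$.

\begin{proof}[Proof of Claim 2]
Let $z_0,\dots,z_m$ be a geodesic from $gx$ to $x$ followed by a geodesic from $x$ to $hx$. Choose $b_0=g$, $b_i\in C(z_{i-1})\cap C(z_i)$ and $b_{m+1}=h$. Put $s_i=\rho(b_i)^{-1}\rho(b_{i+1})$. By Lemma~\ref{lem:comp}(ii), the product $s_0\cdots s_m$ is conjugate to $c$.

The letters of $s_i$ correspond to walls of $X$ touching $z_i$. So $s_i\ne1$ forces $d(z_i,z)\le2$. This happens for at most five vertices on each of the two geodesics.

Suppose that $\supp(s_i)=\Theta$. Take $a\in\pi_gA(\Theta)$ and $a'\in C(z_i)$ at minimal distance. By (W3), each wall separating $a$ from $a'$ crosses every wall that crosses both cosets. So no generator of $a^{-1}a'$ is dependent on an element of $\Theta$. Hence $X$ is also the set of walls crossing $a'A(\Theta)$, and this coset lies in $C(z_i)$. Thus all walls of $X$ touch $z_i$.

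Now $d(x,W)\le d(x,z_i)$ for all $W\in X$. The maxima of $d(gx,\cdot)$ and of $d(hx,\cdot)$ on $X$ are equal, since $eX=X$, and one of them is at most $r-d(x,z_i)$. Therefore $F_g\le r$ and $F_h\le r$ on $X$. But $X$ contains a wall of $\cA(g,h)$, where $F_g>r$, or a wall of $h\cA'(g,h)$, where $F_h>r$. This is a contradiction.
\end{proof}

Each pure index $k$ gives a block of $c$ with support $\Theta_k$.

In case (i) we have $d(x,g^{-1}hx)\le2r$. By Lemma~\ref{lem:walk}, the conjugate $g^{-1}h$ of $c$ is a product of $2r+1$ elements supported in stars. By Lemma~\ref{lem:block} there are at most $(2r+1)V$ pure indices. Hence $M\le2(2r+1)V$.

In case (ii), Claim~2 shows that $|\Theta|\ge2$, because $c\ne1$. By Lemma~\ref{lem:block} there are at most $10V$ pure indices. Hence $M\le15V$.
\end{proof}

\section{Acylindricity of the action of $A(\Gamma)$ on $\Gamma^e$}\label{sec:acyl}

We prove the parts of Theorem A in the order (i), (ii), (iv), (iii).

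\begin{theorem}\label{thm:r3}
If $n\ge r+3$, then $|\xi|\le(5V)^{2V+1}(r+1)$. If $n\ge r+5$, then $|\xi|\le4V(r+1)$, and every element of $\xi\setminus\{1\}$ is loxodromic.
\end{theorem}

\begin{proof}
Let $\xi_0$ be a subset of $\xi$ such that $\Lambda(g,h)$ is filling for all distinct $g,h\in\xi_0$. By Proposition~\ref{pro:diff}(i), the set $\delta(\xi_0)$ is totally ordered. So $|\xi_0|\le4V(r+1)$ by Proposition~\ref{pro:chain}(i). If $n\ge r+5$, then Proposition~\ref{pro:lox} allows us to take $\xi_0=\xi$. This proves the second statement.

For $g\in\xi$ and a non-filling set $\Lambda$, put $E(g,\Lambda)=\{h\in\xi:\Lambda(g,h)\subset\Lambda\}$. We show by induction on $|\Lambda|$ that
\[
|E(g,\Lambda)|\le(16V^2)^{|\Lambda|}.
\]
For $\Lambda=\emptyset$ this is the injectivity of $\delta$. Otherwise let $\Theta$ be a component of $\Lambda$. Order $E(g,\Lambda)$ by putting $h\prec h'$ if $\delta_v(h)<\delta_v(h')$ for all $v\in\Theta$. By Proposition~\ref{pro:chain}(ii), chains have at most $16V$ elements. So $E(g,\Lambda)$ is a union of $16V$ antichains.

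If $h$ and $h'$ are incomparable, then $\delta_v(h)=\delta_v(h')$ for some $v\in\Theta$, by Proposition~\ref{pro:diff}(i). Hence an antichain containing $h$ is covered by the sets $E(h,\Lambda\setminus\{v\})$, $v\in\Theta$. This completes the induction.

Take $\xi_0$ maximal. Then the sets $E(g,\Lambda)$, with $g\in\xi_0$ and $\Lambda$ non-filling, cover $\xi$. Therefore
\[
|\xi|\le4V(r+1)(16V^2+1)^V\le(5V)^{2V+1}(r+1).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:cyc}
If $n\ge2r+3$ and $\xi\ne\{1\}$, then $\xi=\{1,g^{\pm1},\dots,g^{\pm k}\}$ for a loxodromic element $g$ and some $k\le\kappa(r)$. The orbits $\langle g\rangle x$ and $\langle g\rangle y$ are within Hausdorff distance $r+2$.
\end{theorem}

\begin{proof}
Adjacent vertices of $\Gamma^e$ are not conjugate. So if $r\le1$, then $\xi$ is a subgroup. It is finite by Theorem~\ref{thm:r3}, hence trivial. Therefore $r\ge2$ and $n\ge r+5$, and the nontrivial elements of $\xi$ are loxodromic.

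For $g,h\in\xi$ we have
\[
\delta_v(gh)-\delta_v(g)-\delta_v(h)=d_v(g,w)-d_v(gh,w)-d_v(g,gw)+d_v(gh,gw).
\]
A wall $W$ contributes to the right side only if it separates $g$ from $gh$ and $w$ from $gw$. In that case $d(gx,W)\le r$ and $d(gy,W)\le r$, so $n\le2r+2$, which is false. Hence $\delta(gh)=\delta(g)+\delta(h)=\delta(hg)$.

Both $gh$ and $hg$ lie in $\xi(x,y;2r)$, and $\delta$ is injective on this set by Proposition~\ref{pro:diff}. So $gh=hg$. Thus $\xi$ lies in the centralizer of a loxodromic element. From now on let $g$ be a generator of this cyclic group. By Lemma~\ref{lem:power}(i), $\xi$ has the stated form, and $k\le\kappa(r)$ by definition.

Write $g=aca^{-1}$ with $c$ cyclically reduced, and let $W$ separate $a$ from $ga$. The distinct walls $g^jW$ are traversed in order by a geodesic line through the points $g^ja$. For any point $b$, only finitely many of them separate $a$ from $b$. So $W$ separates $g^{-j}b$ from $g^jb$ for large $j$, and hence separates $g^ib$ from $g^{i+1}b$ for some $i$. Take $b=1$ and $b=w$. By Lemma~\ref{lem:wall}(ii), each of the two orbits contains a vertex $z$ with $d(z,W)\le r/2$. Lemma~\ref{lem:wall}(i) completes the proof.
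\end{proof}

For the rest of this section we assume $n\ge r+200$. For $g\in\xi$ and a wall $W$, put
\[
t(g)=n-d(gx,y)\in[-r,r],\qquad \lambda(W)=2F(W)-n.
\]
The number $t(g)$ measures how far $g$ shifts the walls of $S$. Indeed, put
\[
\Delta_g(W)=F(W)-F(g^{-1}W)=\bigl(F(W)+G(W)\bigr)-\bigl(d(gx,W)+G(W)\bigr).
\]
By Lemma~\ref{lem:wall},
\begin{equation}\label{eq:shift}
\Delta_g(W)\le t(g)+2\ \text{ if }W\in S,\qquad
\Delta_g(W)\ge t(g)-2\ \text{ if $W$ separates $g$ from $w$}.
\end{equation}
Both bounds hold on $\mu(g)$. So for $W\in\mu(g)$, the numbers $\lambda(W)-t(g)$ and $\lambda(g^{-1}W)+t(g)$ differ by at most $4$. We also have the identities
\begin{equation}\label{eq:id}
\lambda(W)=F_g(W)-n+\Delta_g(W),\qquad \lambda(W)=F_{g^{-1}}(W)-n-\Delta_g(gW).
\end{equation}

\begin{lemma}\label{lem:window}
Let $g\in\xi$. Then $\lambda-t(g)\le-194$ on $\alpha(g)$, and $\lambda-t(g)\ge194$ on $\beta(g)$. Likewise $\lambda+t(g)\le-194$ on $\alpha(g^{-1})$, and $\lambda+t(g)\ge194$ on $\beta(g^{-1})$.
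\end{lemma}

\begin{proof}
The first three bounds follow from \eqref{eq:P}, \eqref{eq:Q}, \eqref{eq:shift} and \eqref{eq:id}. If $W\in\beta(g^{-1})$, then $G(W)+G(gW)\le r$. So
\[
n-t(g)=d(gx,y)\le F(W)+G(gW)+2\le2F(W)+r-n+4,
\]
which gives the fourth.
\end{proof}

Call distinct $g,h\in\xi$ \emph{close} if $|t(g)-t(h)|\le13$.

\begin{lemma}\label{lem:close}
Suppose that $g$ is close to $h$.
\begin{enumerate}
\item Some wall $W\in S$ satisfies $|\lambda(W)-t(g)|\le21$.
\item If $g$ is also close to $f$, then $hg^{-1}$ and $fg^{-1}$ commute.
\item If $f\in\xi$ and $t(f)\le t(g)$, then $\tau(gf^{-1})\le t(g)-t(f)+4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply Lemma~\ref{lem:cut} with $n-3$ in place of $r$. This does not change the sets $\alpha,\mu,\beta$. Since $g\ne h$, either the cuts of $g$ and $h$ differ, or those of $g^{-1}$ and $h^{-1}$ do. So one of the following holds for a suitable ordering $f_1,f_2$ of $g,h$.

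\emph{Case 1: $F_{f_1}(W)\le n-3<F_{f_2}(W)$ for some $W\in S$.}
Then $W\notin\alpha(f_2)$. By \eqref{eq:shift} and \eqref{eq:id} we have $t(f_2)-4\le\lambda(W)\le t(f_1)-1$. So $|\lambda(W)-t(g)|\le17$.

\emph{Case 2: $F_{f_1^{-1}}(W')\le n-3<F_{f_2^{-1}}(W')$ for some $W'\in S$.}
Then $W'\notin\beta(f_1^{-1})$, so $f_1W'$ separates $f_1$ from $w$, and $\lambda(W')\le-t(f_1)-1$. By Lemma~\ref{lem:window}, $W'\notin\beta(f_2^{-1})$. Also $W'\notin\alpha(f_2^{-1})$. So $f_2W'\in S$, and $\lambda(W')\ge-t(f_2)-4$. Thus $|\lambda(W')+t(g)|\le17$. Hence $W'\in\mu(g^{-1})$, and we take $W=gW'$.

\smallskip
(ii) Let $Y=\{W\in S:|\lambda(W)-t(g)|\le150\}$ and $e=hg^{-1}$. Let $W\in Y$. By Lemma~\ref{lem:window}, $W\in\mu(g)$. Then $|\lambda(g^{-1}W)+t(h)|\le167$, so $g^{-1}W\in\mu(h^{-1})$. Hence $eW\in S$, and $|F(eW)-F(W)|\le17$ by \eqref{eq:shift}. The walls $W$ and $eW$ have the same label, so they are comparable. Lemma~\ref{lem:wall}(iii) gives $d(\widehat W,e\widehat W)\le19$. The same holds for $fg^{-1}$.

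Let $W_0$ be given by (i). The element $e$ is loxodromic by Proposition~\ref{pro:lox}, so the sequence $W_0,eW_0,e^2W_0,\dots$ leaves the finite set $Y$. Let $W_1$ be its last term before it first does so. Then $|\lambda(W_1)-t(g)|>150-34$. Hence $|F(W_1)-F(W_0)|\ge48$, and $d(\widehat W_0,\widehat W_1)\ge47>2\cdot19+3$. Both $hg^{-1}$ and $fg^{-1}$ lie in $\xi(\widehat W_0,\widehat W_1;19)$, so they commute by Theorem~\ref{thm:cyc}.

\smallskip
(iii) Let $W$ be given by (i). Then $W\in\mu(g)$. Put $W'=g^{-1}W\in S$ and $U=fW'$. We have $\lambda(W)-t(f)\ge-21$ and $\lambda(W')+t(f)\le25$. By Lemma~\ref{lem:window}, $W\notin\alpha(f)$ and $W'\notin\beta(f^{-1})$. So both $W$ and $U$ separate $f$ from $w$. They have the same label, so they are equal or one separates $w$ from the other. Hence $d(\widehat W,\widehat U)\le|G(W)-G(U)|+2$.

We have $d(gx,W)=F(W')=d(fx,U)$. Since $W$ separates $g$ from $w$, and $U$ separates $f$ from $w$, Lemma~\ref{lem:wall} gives
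\[
d(gx,y)-2\le F(W')+G(W)\le d(gx,y),\qquad
d(fx,y)-2\le F(W')+G(U)\le d(fx,y).
\]
So $|G(W)-G(U)|\le t(g)-t(f)+2$. As $\widehat W=gf^{-1}\widehat U$, the assertion follows.
\end{proof}

\begin{theorem}\label{thm:opt}
If $n\ge r+200$, then $|\xi|\le2\kappa(r)+1$.
\end{theorem}

\begin{proof}
List the elements of $\xi$ in non-decreasing order of $t$. Cut the list wherever two consecutive elements are not close. This gives clusters $\xi_0,\dots,\xi_q$. Let $\ell_j$ be the difference between the largest and smallest values of $t$ on $\xi_j$. Then
\[
\ell_0+\dots+\ell_q\le2r-14q.
\]

Suppose that $|\xi_j|\ge2$. The quotients of consecutive elements of $\xi_j$ are loxodromic, and by Lemma~\ref{lem:close}(ii) they all have the same centralizer $\langle c\rangle$. So $\xi_j$ lies in a right coset of $\langle c\rangle$. It therefore contains $f,g$ with $t(f)\le t(g)$ and $gf^{-1}=c^i$, where $|i|\ge|\xi_j|-1$. Lemma~\ref{lem:close}(iii) gives
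\[
(|\xi_j|-1)\minTL\le\ell_j+4.
\]
This inequality is trivial if $|\xi_j|=1$.

If $q=0$, then $\xi=\{1\}$ or $\xi\subset\langle c\rangle$, because $1\in\xi$. In this case $|\xi|\le2\kappa(r)+1$ by the definition of $\kappa$. If $q\ge1$, we add the above inequalities and use $\minTL\le2$:
\[
(|\xi|-1)\minTL\le q\minTL+(2r-14q)+4(q+1)\le2r+4-8q\le2(r-2).
\]
The set $\xi$ is closed under inversion and $A(\Gamma)$ is torsion-free, so $|\xi|$ is odd. Hence $(|\xi|-1)/2\le\lfloor(r-2)/\minTL\rfloor\le\kappa(r)$ by Corollary~\ref{cor:kappa}.
\end{proof}

\section{Sharpness of the constants}\label{sec:sharp}

The following four examples prove the four parts of Theorem C.

\begin{example}\label{ex:R}
Let $r$ be even, and let $z_0,\dots,z_{r+2}$ be a geodesic in $\Gamma^e$. Regard its middle vertex $z_{r/2+1}$ as a group element. All its powers fix $z_{r/2}$ and $z_{r/2+2}$, so they lie in $\xi(z_0,z_{r+2};r)$. Thus $R(r)\ge r+3$ for even $r$. Since quasi-stabilizers grow with $r$, it follows that $R(r)\ge r+2$ for odd $r$.
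\end{example}

\begin{example}
Let $g$ be loxodromic with $d(x,g^{\kappa(r)}x)\le r$, and let $y=g^mx$ with $m$ large. By Lemma~\ref{lem:power}(i), $\xi(x,y;r)$ contains $g^i$ for all $|i|\le\kappa(r)$.
\end{example}

\begin{example}
Let $\bar\Gamma$ be the path $(v_1,\dots,v_V)$. Put $K=V-3$, $x=v_1$, $b=v_V$ and $c=v_2v_3\cdots v_{V-1}$. Then $c$ is loxodromic. As in~\cite{LL22,LL23}, for $0\le j\le K$ we have
\[
c^j=\prod_{i=1}^j(v_2\cdots v_{V-1-i})\ \prod_{i=1}^j(v_{V-i}\cdots v_{V-1})\ \in\ Z(v_V)Z(v_1).
\]
So the vertex $b$ is adjacent to $c^jx$, and the element $b$ fixes $c^jx$, for $0\le j\le K$. Hence $d(x,c^kx)\le2\lceil k/K\rceil$ for all $k\ge0$. Together with Theorem~\ref{thm:tl}, this gives $\minTL=\tau(c)=2/K$, and $\kappa(r)=Kr/2$ for even $r$.

Now let $V\ge8$ and let $r\ge2$ be even. Put
\[
k=Kr/2-1,\qquad g=c^kb,\qquad h=c^kbc,\qquad y=c^kbc^{k+K}x.
\]
The elements $g$ and $h$ do not commute. We have $gx=c^kx$ and $hx=c^{k+1}x$, so both move $x$ by at most $r$. Further, $g^{-1}y=c^{k+K}x$ and $h^{-1}y=c^{k+K-1}x$. Applying $(c^kb)^{-1}$ gives
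\[
d(y,g^{-1}y)=d(c^{k+K}x,c^Kx)\le r,\qquad d(y,h^{-1}y)=d(c^{k+K}x,c^{K-1}x)\le r.
\]
Thus $g,h\in\xi(x,y;r)$. On the other hand, Lemma~\ref{lem:walk} gives
\[
d(x,y)\ge d(x,c^{2k+K}x)\ge(2k+K)\tau(c)=2r+2-4/K>2r+1.
\]
By Theorem~\ref{thm:cyc}, $d(x,y)$ is exactly $2r+2$.
\end{example}

\begin{example}\label{ex:both}
Let $I=\{1,\dots,7\}$. The vertices of $\Gamma$ are $a_j$ and $b_j$ for $j\in I$, a vertex $p_\epsilon$ for each $\epsilon\subset I$, and a vertex $o$. The edges are as follows.
\begin{itemize}
\item Each of $a_j,b_j$ is joined to each of $a_l,b_l$ when $j\ne l$.
\item The vertex $p_\epsilon$ is joined to $o$, to $a_j$ for $j\in\epsilon$, and to $b_j$ for $j\notin\epsilon$.
\end{itemize}
Both $\Gamma$ and $\bar\Gamma$ are connected, and $\omega=8$. So $2\kappa(5)+1\le81$. Put
\[
s=\prod_j(b_ja_j)^4b_j,\qquad s'=\prod_j(a_jb_j)^4a_j,\qquad
\gamma_\epsilon=\prod_{j\in\epsilon}a_j^{-1}\prod_{j\notin\epsilon}b_j,
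\]
and let $w=s'os$, $x=o$, $y=w\cdot o$ and $g_\epsilon=s'o\gamma_\epsilon$. Then
\[
w^{-1}g_\epsilon w=\Bigl(\prod_{j\in\epsilon}b_j^{-1}\prod_{j\notin\epsilon}a_j\Bigr)os.
\]
Let $u_j\in\{a_j,b_j\}$ be the neighbor of $p_\epsilon$. Then $s,s'\in Z(u_1)Z(u_2)$ and $o\gamma_\epsilon\in Z(p_\epsilon)$. So the walk $o,p_\epsilon,u_1,u_2,p_\epsilon,o$ shows that $d(x,g_\epsilon x)\le5$. The corresponding walk for $I\setminus\epsilon$ shows that $d(y,g_\epsilon y)\le5$. Hence $|\xi(x,y;5)|\ge2^7=128>81$.

It remains to check that $d(x,y)\ge8$. Otherwise $w=s_0\cdots s_7$ as in Lemma~\ref{lem:walk}, for a walk with $v_0=v_7=o$. Let $B$ be the set of all $a_j$ and $b_j$. Then $v_0,v_1,v_6,v_7\notin B$.

For each $j$, the word $s$ has nine alternating letters $b_j,a_j$, so some $s_i$ contains two consecutive ones. This forces $v_i\in\{a_l,b_l\}$ with $l\ne j$. As $j$ varies, we find at least two indices $i$ such that $v_i\in B$ and $s_i$ contains letters of $s$. The same holds for $s'$. The letter $o$ comes after all letters of $s'$ and before all letters of $s$, and it lies in a factor $s_i$ with $v_i\notin B$. So we need five distinct indices among $2,3,4,5$, which is impossible.
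\end{example}

\end{document}
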